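\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Quantization of energy and asymptotic profiles for damped second order evolution equations with arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u''+|u'|^2u'+Au=0$ for an arbitrary coercive self-adjoint operator $A$. Ghisi, Gobbino and Haraux described its solutions when the spectrum is a sequence of simple eigenvalues, and found the limit of the rescaled energy under a gap condition.

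We prove that quantization of the energy holds for every operator and every datum, provided that the limit is taken in logarithmic mean. We characterize the operators for which the ordinary limit always exists. In particular the gap condition is necessary, and for simple eigenvalues without it the generic solution has no limit. We also identify, in terms of Wronskians and logarithmic capacity, a third class of solutions, which may have infinitely many frequencies and still converge strongly to a profile.

Finally, for the string with local damping $|u_t|^pu_t$ we show that the energy of every nonzero solution is asymptotic to a positive multiple of $t^{-2/p}$. This solves a problem of Haraux in dimension one.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35B40, 35L70, 35L90.
\end{abstract}

\section{Introduction}

Let $H$ be a real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. Let $A$ be a coercive self-adjoint operator on $H$, so that the spectrum of $\Lambda:=A^{1/2}$ lies in $[\lambda_0,+\infty)$ for some $\lambda_0>0$. We consider the problem
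\begin{equation}\label{eq:main}
u''(t)+|u'(t)|^2u'(t)+Au(t)=0,\qquad u(0)=u_0\in D(\Lambda),\quad u'(0)=u_1\in H.
\end{equation}
The energy $E(t):=|u'(t)|^2+|\Lambda u(t)|^2$ of a nonzero solution is of order $1/t$, and we are interested in the behavior of $tE(t)$ and $\sqrt t\,u(t)$.

Ghisi, Gobbino and Haraux \cite{GGH} treated operators with a basis of eigenvectors whose eigenvalues are simple and form an increasing sequence. They proved that $tE(t)\to 4j/(2j+1)$ for solutions with $j$ nonzero components, and that $\sqrt t\,u(t)$ tends to zero weakly but not strongly when there are infinitely many. In the latter case they obtained $tE(t)\to2$ under a uniform gap condition on the eigenvalues. They also noticed that a double eigenvalue can destroy equipartition. We are not aware of later results that weaken these assumptions, which exclude the Dirichlet Laplacian on a square and every operator with continuous spectrum.

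Here we assume nothing beyond coercivity. Our results on \eqref{eq:main} are the following.
\begin{itemize}
\item The upper limit of $tE(t)$ is always either $2$ or one of the numbers $4j/(2j+1)$, and $tE(t)$ converges to it in logarithmic mean.
\item The ordinary limit exists for all data if and only if the distinct eigenvalues of $\Lambda$ are uniformly separated and the continuous spectrum charges no set of zero logarithmic capacity. Thus the gap condition of \cite{GGH} is necessary as well as sufficient.
\item If the two initial data are linearly independent in some eigenspace, or if their spectral measure is not concentrated on a set of zero capacity, then $tE(t)\to2$ and $\sqrt t\,u(t)$ is strongly asymptotic to a solution of the undamped equation. So one multiple eigenvalue is enough to make weak turbulence exceptional.
\end{itemize}

Equation \eqref{eq:main} was introduced in \cite{GGH} as a model for the case $p=2$ of
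\begin{equation}\label{eq:local}
u_{tt}-u_{xx}+|u_t|^pu_t=0\quad\mbox{in }(0,+\infty)\times(0,\ell),\qquad u(t,0)=u(t,\ell)=0.
\end{equation}
For this equation the bound $O(t^{-2/p})$ on the energy is classical \cite{Nakao,HZ}, and Haraux \cite{Below} obtained a lower bound of order $t^{-3/p}$ for regular data. In \cite[Problem~4.1]{Open} he asked whether some solution has energy of exact order $t^{-2/p}$, and whether some nonzero solution does not. Optimality was known for boundary damping \cite{VM}. We prove that every nonzero finite energy solution to \eqref{eq:local} has exactly this rate.

Several of our tools come from elsewhere. The idea of averaging the oscillating terms by integration by parts is taken from \cite{GGH}, and the resonance of a damping of size $1/t$ with a given frequency is studied for linear equations in \cite{GG}. Lemma~\ref{lem:cap} adapts the almost orthogonality of Pr\"ufer phases of Kiselev, Last and Simon \cite{KLS} (see also \cite{DK}), and the role of capacity goes back to Beurling's theorem on Fourier series \cite{B}. We also use the IMS localization identity \cite{CFKS}, Gallagher's proof of the large sieve \cite{Gal}, and the known device of comparing positive and negative frequencies through the Dirichlet integral. For \eqref{eq:local} we use the convex functionals of Riemann invariants of \cite{Below} (see also \cite{CKMM}), and a discrete version of the monotonicity of the Rayleigh quotient along homogeneous flows, as in \cite{BH}.

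Section~\ref{sec:stat} contains the statements. In section~\ref{sec:basic} we reduce \eqref{eq:main} to a family of ordinary differential equations, which we discuss informally in section~\ref{sec:heur}. Sections~\ref{sec:osc} and~\ref{sec:nonres} provide the estimates, and section~\ref{sec:proof} the proofs of the theorems.

\section{Statements}\label{sec:stat}

Problem \eqref{eq:main} has a unique global weak solution, which depends continuously on the data in the energy space and satisfies $E'=-2|u'|^4$. We say that $u$ \emph{has a profile} if there is a finite energy solution $v$ to $v''+Av=0$ such that
$$\lim_{t\to+\infty}\left(|\sqrt t\,u'(t)-v'(t)|+|\Lambda(\sqrt t\,u(t)-v(t))|\right)=0.$$
We recall the results of \cite[Theorems 2.1 and 2.5]{GGH}, of which we use parts (a) and (c).

\begin{thmA}
Let $H$ have a finite or countable orthonormal basis $\{e_k\}$ with $\Lambda e_k=\lambda_ke_k$ and $\lambda_k$ strictly increasing. Let $j$ be the number of indices $k$ such that $\langle u_0,e_k\rangle$ and $\langle u_1,e_k\rangle$ are not both zero.
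\begin{enumerate}
\item[(a)] If $1\le j<\infty$, then $u$ has a profile with $j$ components, each of energy $4/(2j+1)$.
\item[(b)] If $j=\infty$, then $\sqrt t\,(u(t),u'(t))$ tends to zero weakly but not strongly.
\item[(c)] If $j=\infty$ and $\inf_k(\lambda_{k+1}-\lambda_k)>0$, then $tE(t)\to2$.
\end{enumerate}
\end{thmA}

For a general operator, let $P(S)$ be the spectral projections of $\Lambda$, and let $P_\lambda:=P(\{\lambda\})$. The \emph{spectral measure} of a solution is
$$\nu(S):=|P(S)u_1|^2+|P(S)\Lambda u_0|^2.$$
The complex measure $S\mapsto|P(S)u_1|^2-|P(S)\Lambda u_0|^2+2i\langle P(S)u_1,\Lambda u_0\rangle$ is dominated by $\nu$, and hence it has a density $g_0$ with $|g_0|\le1$. We set
$$w(\omega):=\left(1-|g_0(\omega)|^2\right)^{1/2}.$$
This is a Wronskian. Indeed $w(\lambda)\nu(\{\lambda\})=2\lambda|P_\lambda u_0\wedge P_\lambda u_1|$, where $|x\wedge y|$ is the area of the parallelogram spanned by $x$ and $y$.

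A Borel set is \emph{polar}, or of zero logarithmic capacity, if it is negligible for every finite positive measure $\mu$ with $\iint\log(1+|\omega-\omega'|^{-1})\,d\mu\,d\mu<\infty$. Countable sets are polar, and polar sets have zero Lebesgue measure. We set
$$U(\omega):=\int\log\left(1+\frac1{|\omega-\omega'|}\right)d\nu(\omega'),\qquad S_0:=\{\omega:U(\omega)=+\infty\}.$$
The set $S_0$ is polar \cite[Theorem 3.5.1]{Ran}, while the restriction of $\nu$ to $\{U\le M\}$ charges no polar set. Therefore $\nu$ is concentrated on a polar set if and only if $\nu(\re\setminus S_0)=0$.

\begin{thm}\label{thm:main}
Let $A$ be any coercive self-adjoint operator, and let $u$ be a nonzero solution to \eqref{eq:main}. Then exactly one of the following cases occurs.
\begin{enumerate}
\item[(1)] \emph{(Finite dimensional modes)} The function $w$ vanishes $\nu$-a.e., and $\nu$ consists of $j<\infty$ atoms. In this case $u$ has a profile with $j$ components of equal energy, and $tE(t)\to4j/(2j+1)$.

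\item[(2)] \emph{(Nonresonant solutions)} Either $\int w\,d\nu>0$, or $\nu$ is not concentrated on a polar set. In this case $u$ has a profile and $tE(t)\to2$. The spectral measure of the profile has a density with respect to $\nu$, which is a positive constant multiple of $w$ on $S_0$ and is positive $\nu$-a.e.\ outside $S_0$.

\item[(3)] \emph{(Resonant solutions with infinitely many frequencies)} The function $w$ vanishes $\nu$-a.e., and $\nu$ has infinite support and is concentrated on a polar set. In this case
\begin{gather}
\frac43\le\liminf_{t\to+\infty}tE(t)\le\limsup_{t\to+\infty}tE(t)=2,\label{th:limsup}\\
\lim_{T\to+\infty}\frac1{\log T}\int_1^T|tE(t)-2|\,\frac{dt}t=0.\label{th:log}
\end{gather}
If $\nu$ is purely atomic, then $u$ has no profile.
\end{enumerate}
Moreover, $\int_1^T(|u'(t)|^2-1/t)\,dt$ has a finite limit as $T\to+\infty$ in case (2), and tends to $-\infty$ in cases (1) and (3).
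\end{thm}

The second result says exactly when \eqref{th:log} can be replaced by an ordinary limit for all data.

\begin{thm}\label{thm:gap}
For a coercive self-adjoint operator $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] The limit of $tE(t)$ exists for every solution to \eqref{eq:main}.
\item[(ii)] The distances between distinct eigenvalues of $\Lambda$ are bounded away from zero, and $P(S)=0$ for every polar set $S$ that contains no eigenvalue.
\end{enumerate}
If (ii) fails, then there are solutions such that
\begin{equation}\label{th:osc}
\liminf_{t\to+\infty}tE(t)\le\frac85<2=\limsup_{t\to+\infty}tE(t).
\end{equation}
If $A$ is as in Theorem~A and $\inf_k(\lambda_{k+1}-\lambda_k)=0$, then \eqref{th:osc} holds for a residual set of data in $D(\Lambda)\times H$.
\end{thm}

\begin{rmk}
Let $A$ have compact resolvent, let $\lambda_k$ be the distinct eigenvalues of $\Lambda$, and set $w_k:=\lambda_k|P_{\lambda_k}u_0\wedge P_{\lambda_k}u_1|$. If some $w_k$ is positive, then $u$ has a profile, and its energy in the $k$-th eigenspace is
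$$\frac{2w_k}{\sum_hw_h}.$$
This formula replaces equipartition, and it applies to an open dense set of data as soon as one eigenvalue is multiple. If all the $w_k$ vanish, then $u$ involves at most one eigenvector for each eigenvalue, and Theorem~A describes its components.
\end{rmk}

\begin{rmk}
For the Dirichlet Laplacian on a square the generic solution has a profile. Nevertheless some solutions satisfy \eqref{th:osc}, because $\sqrt{k^2+4}-\sqrt{k^2+1}\to0$. On a bounded domain of dimension at least two with simple spectrum, Weyl's law rules out the gap condition, and the generic solution satisfies \eqref{th:osc}. For $A=1-\Delta$ on $\re^n$ every nonzero solution is nonresonant.
\end{rmk}

\begin{rmk}
The two theorems imply that all solutions have a profile if and only if (ii) holds and there are only finitely many distinct eigenvalues. We do not decide which individual solutions of type (3) have a profile when $\nu$ has a continuous part. Nor do we determine the infimum of the possible lower limits in case (3), which lies in $[4/3,8/5]$.
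\end{rmk}

The last result concerns the local equation. Our proof is specific to dimension one.

\begin{thm}\label{thm:local}
Let $p>0$, and let $u$ be a nonzero solution to \eqref{eq:local} with data in $H^1_0(0,\ell)\times L^2(0,\ell)$. Then the limit
$$\lim_{t\to+\infty}t^{2/p}\int_0^\ell(u_t^2+u_x^2)\,dx$$
exists, and it is finite and positive.
\end{thm}

\section{Basic energy estimates and reduction to ODEs}\label{sec:basic}

Let $u$ be a nonzero solution to \eqref{eq:main}. In this section and in section~\ref{sec:osc}, unless otherwise stated, $C$ and the implied constants depend only on $\lambda_0$ and on an upper bound for $E(0)$. We set
$$b(t):=|u'(t)|^2,\qquad B(t):=\int_0^tb(\tau)\,d\tau,\qquad X(t):=\frac{|u'(t)|^2-|\Lambda u(t)|^2}{E(t)},$$
so that $|X|\le1$ and $b=E(1+X)/2$.

\begin{prop}\label{prop:basic}
For every $t\ge0$ we have $(E(0)^{-1}+2t)^{-1}\le E(t)\le C/(1+t)$, and
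\begin{equation}\label{eq:E1}
\frac1{E(t)}=\frac1{E(0)}+\frac t2+\frac12\int_0^tX^2\,d\tau+O(\log(2+t)).
\end{equation}
\end{prop}

\begin{proof}
The lower bound follows from $E'\ge-2E^2$. Moreover
$$\left(\frac1E\right)'=\frac12+X+\frac{X^2}2,\qquad\left(\frac{\langle u,u'\rangle}E\right)'=X+bX\frac{\langle u,u'\rangle}E.$$
Since $|\langle u,u'\rangle|\le E/(2\lambda_0)$, the second identity gives $|\int_0^tX|\le(1+B(t))/\lambda_0$. From $2\int_0^\infty b^2\le E(0)$ we get $B(t)\le C\sqrt t$. Thus $1/E(t)\ge t/2-C(1+\sqrt t)$, which together with $E(t)\le E(0)$ proves the upper bound. Now $B(t)\le C\log(1+t)$, and \eqref{eq:E1} follows.
\end{proof}

We complexify $H$, and we write $(\cdot,\cdot)$ for the \emph{bilinear} extension of the scalar product. The function $z:=u'+i\Lambda u$ is a mild solution to $z'=i\Lambda z-b(z+\bar z)/2$. Hence $W(t):=e^{B(t)/2}e^{-it\Lambda}z(t)$ solves
$$W'=\kappa(t,\Lambda)\overline W,\qquad\mbox{where}\quad\kappa(t,\omega):=-\frac{b(t)}2e^{-2i\omega t}.$$

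Let $\G\simeq SL(2,\re)$ be the group of real linear maps $\Psi\zeta=\alpha\zeta+\gamma\bar\zeta$ of $\mathbb C$ with $|\alpha|^2-|\gamma|^2=1$. In the operator norm, $\|\Psi\|=|\alpha|+|\gamma|$ and $\|\Psi^{\pm1}-\Id\|=|\alpha-1|+|\gamma|$. For $\omega\ge\lambda_0$, let $\Psi_\omega(t,s)\in\G$ be the propagator from time $s$ to time $t$ of the scalar equation $\zeta'=\kappa(t,\omega)\bar\zeta$. Its coefficients solve $\alpha'=\kappa\bar\gamma$, $\gamma'=\kappa\bar\alpha$, and by the functional calculus
$$W(t)=\alpha(\Lambda)W(s)+\gamma(\Lambda)\overline{W(s)}.$$
It follows that the measures $|P(\cdot)W(t)|^2$ and $(P(\cdot)W(t),W(t))$ have densities $n(t,\omega)$ and $g(t,\omega)$ with respect to $\nu$, with $n(0)=1$, $g(0)=g_0$ and
\begin{equation}\label{eq:action}
\begin{aligned}
n(t)&=(|\alpha|^2+|\gamma|^2)n(s)+2\Rp(\alpha\bar\gamma g(s)),\\
g(t)&=\alpha^2g(s)+\gamma^2\overline{g(s)}+2\alpha\gamma n(s).
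\end{aligned}
\end{equation}
These formulae define a linear action of $\G$ on $\re\times\mathbb C$ that preserves $n^2-|g|^2$. In particular
\begin{equation}\label{eq:wr}
n^2-|g|^2=w^2,\qquad\|\Psi\|^{-2}n(s)\le n(t)\le\|\Psi\|^2n(s).
\end{equation}
We have $n'=2\Rp(\bar\kappa g)$ and $g'=2\kappa n$. In terms of $f:=e^{2i\omega t}g$ this reads
\begin{equation}\label{eq:nf}
n'=-b\Rp f,\qquad f'=2i\omega f-bn.
\end{equation}
For a bounded Borel function $\chi\ge0$ we set $N_\chi:=\int\chi n\,d\nu$ and $F_\chi:=\int\chi f\,d\nu$. We write $N_S,F_S$ when $\chi$ is the indicator of $S$, and $N,F$ when $\chi=1$. Then
$$N=e^BE,\qquad X=\frac{\Rp F}N,\qquad|F_\chi|\le N_\chi,\qquad|N_\chi'|\le bN_\chi.$$

\section{Heuristics}\label{sec:heur}

Nothing in this section is used in the proofs. Suppose that $\nu$ has atoms $\lambda_k$, and let $N_k$ and $F_k$ be the corresponding quantities. Discarding the oscillating terms in \eqref{eq:nf}, as in \cite{GGH}, we find
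$$N_k'=-\frac E{4N}|F_k|^2,\qquad N_k^2-|F_k|^2=\mbox{constant}.$$
A component that oscillates along a line has $|F_k|=N_k$, and it keeps losing mass. A component that moves along a circle has $F_k=0$, and it loses nothing. This explains the role of $w$.

Two frequencies at distance $h$ cannot be told apart before time $1/h$. This has two consequences. First, the total loss is governed by $\iint\log(1/h)\,d\nu\,d\nu$, which explains the role of capacity. Second, two close simple eigenvalues can imitate a circular motion for so long that they end up carrying almost all the energy. After time $1/h$ they behave as a solution with two components, whose rescaled energy is $8/5$.

\section{Estimates on oscillating integrals}\label{sec:osc}

\begin{lemma}\label{lem:osc}
Let $0\le s\le t$, let $(\Xi,\mu)$ be a finite measure space, and let $\theta:\Xi\to\re$ be measurable. Let $\phi$ and $M$ be bounded measurable functions on $[s,t]\times\Xi$, with $\phi$ of class $C^1$ in time. Assume that at all times
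$$|\phi|\le M,\qquad|\partial_\tau\phi-i\theta\phi|\le KbM,\qquad\int\frac M{|\theta|}\,d\mu\le L,$$
with the convention $0/0=0$. Then
\begin{equation}\label{eq:osc}
\left|\int_s^t\!\!\int\phi\,d\mu\,d\tau\right|\le L\left(2+K\int_s^tb\right),\qquad\left|\int_s^tE\int\phi\,d\mu\,d\tau\right|\le\frac{C(1+K)L}{1+s}.
\end{equation}
If $\theta$ is any real number, and a scalar function satisfies $|\phi|\le1$ and $|\phi'-i\theta\phi|\le Kb$, then
\begin{equation}\label{eq:osclog}
\left|\int_s^tE\phi\,d\tau\right|\le C(1+K)\left[1+\log\left(1+\min\{t,|\theta|^{-1}\}\right)\right].
\end{equation}
\end{lemma}

\begin{proof}
At each point of $\Xi$ we write $\phi=\partial_\tau\phi/(i\theta)+R$ with $|R|\le KbM/|\theta|$. We integrate by parts in time, and then we integrate over $\Xi$. Since $|E'|+bE\le C(1+\tau)^{-2}$, this gives \eqref{eq:osc}. For \eqref{eq:osclog} we use $E\le C/(1+\tau)$ before time $1/|\theta|$, and \eqref{eq:osc} afterwards.
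\end{proof}

By \eqref{eq:nf}, the lemma applies to $\phi=\chi f/N_\chi$ with $M=\chi n/N_\chi$, $\theta=2\omega$ and $K=2$. It also applies to products of two such functions, with $K=4$ and $\theta=2(\omega+\omega')$, or $\theta=2(\omega-\omega')$ if the second factor is conjugated. In particular, from $2X^2=(|F|^2+\Rp F^2)/N^2$ and $(\log N)'=-E(X+X^2)/2$ we obtain
\begin{gather}
\frac1{E(t)}=\frac1{E(0)}+\frac t2+\frac14\int_0^t\frac{|F|^2}{N^2}\,d\tau+O(\log(2+t)),\label{eq:E2}\\
\log N(t)=\log N(0)-\frac12\int_0^tEX^2\,d\tau+O(1).\label{eq:logN}
\end{gather}

\begin{lemma}[Localized monotonicity]\label{lem:mono}
Let $\chi\ge0$ be a bounded Borel function with $\int\chi\,d\nu>0$, such that for $\nu$-almost all $\omega$ and $\omega'$
$$|\chi(\omega)-\chi(\omega')|\le L|\omega-\omega'|\,(\chi(\omega)+\chi(\omega')).$$
Then
$$\left|\log\frac{N_\chi(t)}{N_\chi(s)}+\int_s^t\frac{E|F_{\sqrt\chi}|^2}{4NN_\chi}\,d\tau\right|\le\frac{C(1+L)}{1+s}\qquad\forall t\ge s\ge0.$$
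\end{lemma}

The assumption holds if $\log\chi$ is $L$-Lipschitz. It also holds if $\chi$ is the indicator of a set at distance at least $1/L$ from the rest of the support of $\nu$.

\begin{proof}
From \eqref{eq:nf} and $b=E(1+X)/2$ we get
$$(\log N_\chi)'=-\frac E2\,\frac{\Rp F_\chi}{N_\chi}-\frac E4\,\frac{\Rp(FF_\chi)}{NN_\chi}-\frac E4\,\frac{\Rp(\overline FF_\chi)}{NN_\chi}.$$
By \eqref{eq:osc}, the first two terms contribute $O(1/(1+s))$. For the third we use the identity
$$\Rp(\overline FF_\chi)=|F_{\sqrt\chi}|^2+\frac12\iint\left(\sqrt{\chi(\omega)}-\sqrt{\chi(\omega')}\right)^2f(\omega)\overline{f(\omega')}\,d\nu\,d\nu.$$
The square in the integral is at most $|\chi(\omega)-\chi(\omega')|$. Therefore, after division by $NN_\chi$, the double integral satisfies the assumptions of Lemma~\ref{lem:osc} with $\theta=2(\omega-\omega')$ and the same $L$.
\end{proof}

Taking $\chi=1$, we see that $N(t)\le CN(0)$ and that $N(t)$ has a limit $N_\infty\in[0,+\infty)$. By Proposition~\ref{prop:basic} and \eqref{eq:logN},
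\begin{equation}\label{eq:equiv}
N_\infty>0\quad\Longleftrightarrow\quad\int_0^\infty\frac{X^2}{1+t}\,dt<\infty\quad\Longleftrightarrow\quad\int_0^\infty\frac{|F|^2}{N^2}\,\frac{dt}{1+t}<\infty.
\end{equation}

\begin{lemma}\label{lem:cap}
Let $\mu$ be a probability measure with $\mu\le K\nu$ for some $K$. Then there is a constant $C'$, depending on $K$ and on the solution, such that
$$\int_0^TEX^2\,dt\le C'+C\iint\log\left(1+\min\{T,|\omega-\omega'|^{-1}\}\right)d\mu\,d\mu\qquad\forall T\ge0.$$
\end{lemma}

\begin{proof}
The function $y:=f/n$ satisfies $|y|\le1$ and $|y'-2i\omega y|\le2b$. Let $X_\mu:=\Rp\int y\,d\mu$. By \eqref{eq:nf} and \eqref{eq:osc},
$$\int\log n(T)\,d\mu=-\int_0^TbX_\mu\,dt=-\frac12\int_0^TEXX_\mu\,dt+O(1).$$
By Jensen's inequality the left-hand side is at most $\log(KN(T))$. Comparing with \eqref{eq:logN}, we get $\int_0^TEX^2\le\int_0^TEXX_\mu+C'$, and hence $\int_0^TEX^2\le\int_0^TEX_\mu^2+2C'$. Finally $X_\mu^2\le\iint y(\omega)\overline{y(\omega')}\,d\mu\,d\mu$, and we apply \eqref{eq:osclog} to each pair $(\omega,\omega')$.
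\end{proof}

\section{Estimates in the nonresonant regime}\label{sec:nonres}

In this section we assume that $N_\infty>0$, and constants may depend on the solution. We set $\beta:=b-E/2=EX/2$. By \eqref{eq:equiv},
\begin{equation}\label{eq:L2}
\int_0^\infty(1+t)\beta^2\,dt+\int_0^\infty\frac{|F|^2}{1+t}\,dt<\infty.
\end{equation}

\begin{lemma}\label{lem:prop}
There is a bounded function $\ep(T)$, defined for $T\ge1$, with $\ep(T)\to0$ and $\sum_k\ep(2^k)^2<\infty$, such that for every $\omega\ge\lambda_0$
\begin{align}
\|\Psi_\omega(t,s)-\Id\|&\le C\ep(T)&&\forall s,t\in[T/2,4T],\label{eq:P1}\\
\|\partial_\omega\Psi_\omega(T,s)\,\Psi_\omega(T,s)^{-1}\|&\le CT\ep(T)&&\forall s\in[0,T].\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
We set
$$\ep(T):=T^{-3/4}\left(1+\int_0^{4T}(1+r)^{3/4}|\beta(r)|\,dr\right).$$
By the Cauchy--Schwarz inequality, $\ep(T)^2\le CT^{-3/2}+CT^{-1/2}\int_0^{4T}(1+r)^{3/2}\beta^2\,dr$. The stated properties of $\ep$ now follow from \eqref{eq:L2}.

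For $s\le t$ let $\eta(s,t):=(1+s)^{-1}+\int_s^t|\beta|$. A nonzero solution to $\zeta'=\kappa\bar\zeta$ satisfies $(\log|\zeta|^2)'=-b\Rp(e^{2i\omega t}\zeta/\bar\zeta)$. We split $b=E/2+\beta$ and we apply \eqref{eq:osc} to the first part. This gives
$$\|\Psi_\omega(t,s)\|^2\le e^{C\eta(s,t)}\le C\left(\frac{1+t}{1+s}\right)^{1/4},$$
where we used that $(\int_s^t|\beta|)^2\le C\log\frac{1+t}{1+s}$. The same splitting in $\zeta(t)-\zeta(s)=\int_s^t\kappa\bar\zeta$ proves \eqref{eq:P1}, because $\eta(T/2,4T)\le C\ep(T)$.

The map $e^{i\omega t}\Psi_\omega(t,s)e^{-i\omega s}$ is the propagator of $\zeta'=i\omega\zeta-b\bar\zeta/2$. Differentiating it with respect to $\omega$ by Duhamel's formula, we find
$$\partial_\omega\Psi_\omega(T,s)\,\Psi_\omega(T,s)^{-1}=\int_0^T\left(\Theta_\tau\,i\,\Theta_\tau^{-1}-i\right)d\tau,\qquad\Theta_\tau:=\Psi_\omega(T,\max\{\tau,s\}),$$
where $i$ acts by multiplication. For $\Theta\in\G$ we have $\Theta i\Theta^{-1}=\Theta\Theta^Ti$, and hence $\|\Theta i\Theta^{-1}-i\|=\|\Theta\|^2-1$. So the norm of the integral is at most
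$$\int_0^T\left(e^{C\eta(\tau,T)}-1\right)d\tau\le C\int_0^T\left(\frac{1+T}{1+\tau}\right)^{1/4}\eta(\tau,T)\,d\tau\le CT\ep(T),$$
the last step by Fubini's theorem.
\end{proof}

From \eqref{eq:P1} and \eqref{eq:action} it follows that, uniformly in $\omega$,
\begin{equation}\label{eq:freeze}
|n(t)-n(T)|+|g(t)-g(T)|\le C\ep(T)n(T)\qquad\forall t\in[T/2,4T].
\end{equation}
In the next two lemmas $s\ge1$ is a power of $2$, functions on $\G$ are evaluated at $\Psi_\omega(t,s)$, and $o(1)$ denotes a quantity that tends to zero as $s\to+\infty$, uniformly in $t\ge s$.

\begin{lemma}\label{lem:mult}
Let $h\in C^1_c(\G;\mathbb C)$, and let $F^\pm_h(t):=\int e^{\pm2i\omega t}g\,h\,d\nu$. Then $\int_s^\infty E|F_h^\pm|^2\,dt$ is bounded independently of $s$.
\end{lemma}

\begin{proof}
We write $\hat\mu(t):=\int e^{2i\omega t}d\mu(\omega)$. Let $T\ge s$ be a power of $2$, let $\mu_T:=g(T)\nu$, and let $h_T(\omega):=h(\Psi_\omega(T,s))$, extended as a constant for $\omega<\lambda_0$. The total variation of $\mu_T$ is at most $C$. By \eqref{eq:P2}, the bounded function $h_T$ is $CT\ep(T)$-Lipschitz. By \eqref{eq:P1} and \eqref{eq:freeze},
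$$F=\widehat{\mu_T}+O(\ep(T))\ \mbox{ in }[T/2,4T],\qquad F^+_h=\widehat{h_T\mu_T}+O(\ep(T))\ \mbox{ in }[T,2T].$$
Fix a Schwartz function $\psi$ such that $\hat\psi=1$ in $[1,2]$ and $\hat\psi=0$ outside $[1/2,4]$, and set $\psi_T(\omega):=T\psi(T\omega)$. Then
$$\|\psi_T*(h_T\mu_T)-h_T\cdot(\psi_T*\mu_T)\|_{L^2}\le CT\ep(T)\|\omega\psi_T\|_{L^2}\le CT^{1/2}\ep(T).$$
Plancherel's theorem now gives $\int_T^{2T}|F_h^+|^2\le C\int_{T/2}^{4T}|F|^2+CT\ep(T)^2$. We divide by $T$ and sum over $T$, and we obtain the claim for $F_h^+$.

Next, with $G:=gh$ we have
$$|F^+_h|^2-|F^-_h|^2=2i\iint\sin(2(\omega-\omega')t)\,G(t,\omega)\overline{G(t,\omega')}\,d\nu\,d\nu.$$
Since $h$ has compact support, \eqref{eq:wr} implies $|G|\le Cn(s)$ and $|\partial_tG|\le Cb\,n(s)$. We multiply by $E$ and integrate over $[s,t]$ for a fixed pair $(\omega,\omega')$. Before time $1/|\omega-\omega'|$ we use $|\sin x|\le|x|$, and afterwards we use \eqref{eq:osc}. The result is bounded by $Cn(s,\omega)n(s,\omega')$. Hence $\int_s^tE|F_h^-|^2\le\int_s^tE|F_h^+|^2+CN(s)^2$.
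\end{proof}

Let $D:=\bar\gamma\,\partial_\alpha+\bar\alpha\,\partial_\gamma$. This complex vector field is tangent to $\G$, and for every smooth function $Y$ on $\G$ we have $\partial_tY=\kappa DY+\bar\kappa\overline DY$ along $\Psi_\omega(t,s)$.

\begin{lemma}\label{lem:corr}
The following statements hold.
\begin{enumerate}
\item[(a)] If $Y\in C_c^\infty(\G;[0,1])$ is equal to $1$ near $\Id$, then
\begin{equation}\label{eq:star}
\int(1-Y)\,n(t)\,d\nu\le\int|DY|\,|g(t)|\,d\nu+o(1).
\end{equation}
\item[(b)] The family $\{n(t)\}_{t\ge0}$ is uniformly integrable with respect to $\nu$.
\item[(c)] Outside $S_0$, the map $\Psi_\omega(t,s)$ tends to $\Id$ in $\nu$-measure as $s\to+\infty$, uniformly in $t\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $n'=2\Rp(\bar\kappa g)$ and $g'=2\kappa n$, the terms containing $n$ cancel in the derivative
$$\partial_t\left[Yn-\Rp(g\,DY)\right]=\Rp\left[\bar\kappa g\,(2Y-\overline DDY)-\kappa g\,D^2Y\right].$$
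Therefore the derivative of $\int[Yn-\Rp(g\,DY)]\,d\nu$ has the form $b\Rp(F^+_{h_1}+F^-_{h_2})$ for suitable $h_1,h_2\in C_c^\infty(\G)$. We split $b=E/2+\beta$ and integrate over $[s,t]$. The first part contributes $O(1/s)$, by \eqref{eq:osc} with $M=Cn(s)$. The second contributes at most $C(\int_s^\infty EX^2)^{1/2}$, by Lemma~\ref{lem:mult}. Thus $\int[Yn-\Rp(g\,DY)]\,d\nu=N(s)+o(1)=N(t)+o(1)$, which implies \eqref{eq:star}.

(b) Let $Y:=\varphi(R^{-1}\log(|\alpha|^2+|\gamma|^2))$, where $\varphi$ is a cutoff equal to $1$ in $[0,1]$ and to $0$ in $[2,+\infty)$. Then $|DY|\le C/R$, with $C$ independent of $R$. For $s$ large enough, \eqref{eq:star} gives $\int_{\{Y=0\}}n(t)\,d\nu\le C/R$ for all $t\ge s$. Where $Y\ne0$ we have $n(t)\le2e^{2R}n(s)\le2e^{2R+B(s)}$. Since $n(t)\le e^{B(s)}$ for $t\le s$, and $R$ is arbitrary, the claim follows.

(c) Let $\mu$ be the restriction of $\nu$ to $\{U\le M\}$, and let $Y$ be as in (a). Then
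$$\frac d{dt}\int Y\,d\mu=-b\Rp Q,\qquad Q(t):=\int e^{-2i\omega t}DY\,d\mu.$$
We expand $|Q|^2$ as a double integral and apply \eqref{eq:osclog}. Since $U\le M$ holds $\mu$-a.e., we find that $\int_s^\infty E|Q|^2$ is bounded independently of $s$. Splitting $b$ as in (a), we conclude that $\int(1-Y)\,d\mu=o(1)$. This proves (c), because $M$ is arbitrary and the support of $Y$ can be arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:polar}
As $t\to+\infty$ we have $\int_{S_0}(n(t)-w)\,d\nu\to0$ and $\int_{S_0}|g(t)|\,d\nu\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:wr} we have $n\ge w$ and $|g|^2=(n-w)(n+w)$, so the second claim follows from the first. By Lemma~\ref{lem:corr}(b) and the Dunford--Pettis theorem, it is enough to prove that every weak $L^1(\nu)$ limit $n_\infty$ of $n(t)$, along a sequence of times tending to infinity, satisfies $n_\infty\le w$ a.e.\ in $S_0$.

Let $L$ be a large power of $2$, and let $T_k:=L^{2k}$. Below, $C$ does not depend on $L$, and $o(1)$ refers to $k\to+\infty$. Given $\omega_0$, we set
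$$I(r):=[\omega_0-r,\omega_0+r],\qquad\chi_r(\omega):=\min\left\{1,\frac r{|\omega-\omega_0|}\right\},$$
$$a_k:=\int\chi_{L/T_k}\,n(T_k)\,d\nu,\qquad q_k(\omega_0):=\frac1{T_k}\int_{T_k}^{2T_k}e^{-2i\omega_0t}F(t)\,dt.$$
Since $\log\chi_r$ is $(1/r)$-Lipschitz, Lemma~\ref{lem:mono} gives for $k\ge1$
\begin{equation}\label{eq:ak}
\int\chi_{L/T_k}\,n_\infty\,d\nu\le e^{C/L}a_k.
\end{equation}

\step{Choice of the point}
We divide $\re$ into intervals $J$ of length $1/T_k$. On each of them $\sup_J|q_k|^2\le2T_k\int_J|q_k|^2+2T_k^{-1}\int_J|q_k'|^2$. Hence by Plancherel's theorem
$$\int\frac{|q_k(\omega_0)|^2}{\nu(I(1/T_k))}\,d\nu(\omega_0)\le\sum_J\sup_J|q_k|^2\le\frac C{T_k}\int_{T_k}^{2T_k}|F|^2\,dt.$$
By \eqref{eq:L2} we deduce that $\sum_k|q_k|^2/\nu(I(1/T_k))<\infty$ for $\nu$-a.e.\ $\omega_0$. We fix such a point in $S_0$, which is also a Lebesgue point of $n_\infty$ and $g_0$ with respect to $\nu$. We may assume that $n_\infty(\omega_0)>0$.

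By \eqref{eq:ak}, for large $k$ the number $a_k$ is at least a fixed positive multiple of $\nu(I(1/T_k))$. Moreover $U(\omega_0)=+\infty$ means that $\sum_k\nu(I(1/T_k))=+\infty$. Therefore
\begin{equation}\label{eq:sums}
\sum_ka_k=+\infty,\qquad\sum_k\frac{|q_k|^2}{a_k}<+\infty.
\end{equation}

\step{Choice of the scales}
By \eqref{eq:freeze}, used a fixed number of times,
\begin{equation}\label{eq:next}
a_{k+1}=(1+o(1))\int\chi_{1/(LT_k)}\,n(T_k)\,d\nu,
\end{equation}
and in particular $a_{k+1}\le2a_k$ for large $k$. We claim that for infinitely many $k$
\begin{equation}\label{eq:good}
|q_k|\le a_k/L\qquad\mbox{and}\qquad a_{k+1}\ge(1-1/L)a_k.
\end{equation}
Otherwise $a_{k+1}\le(1-1/L)a_k+2L^2|q_k|^2/a_k$ for all large $k$, which contradicts \eqref{eq:sums}.

Let $k$ be large and satisfy \eqref{eq:good}, and let $T:=T_k$ and $I:=I(L^{-1/2}/T)$. Outside $I$ we have $\chi_{1/(LT)}\le\chi_{L/T}/2$. So \eqref{eq:next} and \eqref{eq:good} imply
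\begin{equation}\label{eq:conc}
\int_{\re\setminus I}\chi_{L/T}\,n(T)\,d\nu\le\frac4La_k,\qquad\left(1-\frac4L\right)a_k\le\int_In(T)\,d\nu\le a_k.
\end{equation}
Now $q_k=\int K\,d\nu$, where $K(\omega):=T^{-1}\int_T^{2T}e^{2i(\omega-\omega_0)t}g(t,\omega)\,dt$. Since $|g'|=bn$, an integration by parts gives $|K|\le C\chi_{1/T}\,n(T)\le C\chi_{L/T}\,n(T)$. On $I$ we have $|K-g(T)|\le(4L^{-1/2}+o(1))n(T)$ by \eqref{eq:freeze}. Together with \eqref{eq:good} and \eqref{eq:conc}, this yields
\begin{equation}\label{eq:gsmall}
\left|\int_Ig(T)\,d\nu\right|\le CL^{-1/2}a_k.
\end{equation}

\step{Comparison with the initial data}
Let $(\tilde n,\tilde g)$ be the image of $(1,g_0(\omega))$ under the action \eqref{eq:action} of the single element $\Psi_{\omega_0}(T,0)$. By \eqref{eq:P2} and Gronwall's lemma, $\Psi_\omega(T,0)\Psi_{\omega_0}(T,0)^{-1}=\Id+o(1)$ uniformly on $I$. Hence $|\tilde n-n(T)|+|\tilde g-g(T)|\le o(1)n(T)$ on $I$. The action is linear and preserves $n^2-|g|^2$, so from \eqref{eq:conc} and \eqref{eq:gsmall} we obtain
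$$\nu(I)^2-\left|\int_Ig_0\,d\nu\right|^2=\left(\int_I\tilde n\,d\nu\right)^2-\left|\int_I\tilde g\,d\nu\right|^2\ge\left(1-\frac CL\right)a_k^2.$$
By \eqref{eq:ak}, $a_k\ge e^{-C/L}\int_In_\infty\,d\nu$. We divide by $\nu(I)^2$ and let $k\to+\infty$ along the indices satisfying \eqref{eq:good}. We find $w(\omega_0)^2\ge(1-C/L)\,n_\infty(\omega_0)^2$, and we conclude by letting $L\to+\infty$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

The three cases are clearly exhaustive and mutually exclusive.

\step{The limit $N_\infty$ is positive exactly in case (2)}
If $\int w\,d\nu>0$, then $N(t)\ge\int w\,d\nu$ by \eqref{eq:wr}. If $\nu(\re\setminus S_0)>0$, we apply Lemma~\ref{lem:cap} to the normalized restriction of $\nu$ to $\{U\le M\}$, with $M$ large, and then \eqref{eq:logN} gives $N_\infty>0$. Conversely, in cases (1) and (3) we have $w=0$ and $\nu(\re\setminus S_0)=0$. If $N_\infty$ were positive, Lemma~\ref{lem:polar} would give $N(t)\to0$, which is absurd.

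When $N_\infty>0$, from \eqref{eq:equiv} we get $\int_0^tX^2=o(t)$, and hence $tE(t)\to2$ by \eqref{eq:E1}. The last assertion of the theorem now follows from $B(t)-\log t=\log N(t)-\log(tE(t))$ and Proposition~\ref{prop:basic}.

\step{Finite dimensional modes}
For every atom $\lambda$ of $\nu$, the vectors $P_\lambda u_0$ and $P_\lambda u_1$ are multiples of one unit eigenvector. The solution remains in the span of these $j$ eigenvectors, where Theorem~A(a) applies.

\step{Nonresonant solutions}
We show that $W(t)$ converges strongly. Let $\sigma\in(0,1)$, and let $Y$ be as in Lemma~\ref{lem:corr}(a), with support in $\{\|\Psi-\Id\|\le\sigma\}$. The right-hand side of \eqref{eq:star} is $o(1)$. On $S_0$ this follows from Lemma~\ref{lem:polar}. Outside $S_0$ it follows from parts (b) and (c) of Lemma~\ref{lem:corr}, because $DY$ vanishes near $\Id$.

Hence, with $\Omega:=\{\omega:\|\Psi_\omega(t,s)-\Id\|\le\sigma\}$, we have $N_{\re\setminus\Omega}(t)=o(1)$. By \eqref{eq:wr},
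$$N_{\re\setminus\Omega}(s)\le N(s)-(1+\sigma)^{-2}N_\Omega(t)\le2\sigma N_\infty+o(1).$$
Moreover $|P(\Omega)(W(t)-W(s))|^2\le\sigma^2N(s)$. Thus $|W(t)-W(s)|^2\le C\sigma+o(1)$, and since $\sigma$ is arbitrary, $W(t)$ tends to some $W_\infty$.

Now $\sqrt t\,z(t)=(tE/N)^{1/2}e^{it\Lambda}W(t)$, so that $u$ has the profile $v$ defined by
$$v'+i\Lambda v=(2/N_\infty)^{1/2}e^{it\Lambda}W_\infty.$$
The density of its spectral measure is the $L^1(\nu)$ limit of $2n(t)/N_\infty$. On $S_0$ it equals $2w/N_\infty$, by Lemma~\ref{lem:polar}. Outside $S_0$ it is positive, because $\log n(t)$ is Cauchy in measure by Lemma~\ref{lem:corr}(c) and \eqref{eq:wr}.

\step{Resonant solutions}
Since $0\le|F|\le N$, formula \eqref{eq:E2} shows that all limit points of $tE(t)$ lie in $[4/3,2]$.

For every $k$ there are $k$ disjoint sets of positive $\nu$-measure. Let $\mu$ be the average of the normalized restrictions of $\nu$ to these sets. Then $\mu\otimes\mu$ gives mass at most $1/k$ to the diagonal. By Lemma~\ref{lem:cap} and dominated convergence,
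$$\limsup_{T\to+\infty}\frac1{\log T}\int_0^TEX^2\,dt\le\frac Ck.$$
As $k$ is arbitrary, $\int_1^TX^2\,dt/t=o(\log T)$. By \eqref{eq:E1} we have $|tE(t)-2|\le Ct^{-1}\int_0^tX^2+o(1)$, and Fubini's theorem gives \eqref{th:log}. This also completes the proof of \eqref{th:limsup}.

Finally, suppose that $\nu$ is purely atomic and $u$ has a profile. Then $tE(t)$ converges, necessarily to $2$, and $\sqrt t\,e^{-it\Lambda}z(t)$ tends to a vector $V=\sum_\lambda P_\lambda V$ with $|V|^2=2$. Since $w=0$, we have $|(P_\lambda V,V)|=|P_\lambda V|^2$. Now
$$\frac FN=\frac12\sum_\lambda e^{2i\lambda t}(P_\lambda V,V)+o(1),$$
so $|F|^2/N^2$ has the positive time average $\frac14\sum_\lambda|P_\lambda V|^4$. By \eqref{eq:E2} this contradicts $tE(t)\to2$.\qed

\subsection*{Proof of Theorem~\ref{thm:gap}}

\step{Condition (ii) is sufficient}
Only case (3) of Theorem~\ref{thm:main} has to be considered. By (ii), the measure $\nu$ is then concentrated on a uniformly separated sequence of eigenvalues. Since $w=0$, the solution lies in the closed span of one eigenvector for each of them, and Theorem~A(c) applies.

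\step{Reduction to a density statement}
Assume that (ii) fails. We choose $e\in H$ and $\lambda^*\in[\lambda_0,+\infty]$ so that the measure $\mu:=|P(\cdot)e|^2$ is concentrated on a polar set, $\mu(\{\lambda^*\})=0$, and one of the following holds.
\begin{enumerate}
\item[(a)] The point $\lambda^*$ is finite and is an accumulation point of the support of $\mu$.
\item[(b)] We have $\lambda^*=+\infty$, and the support of $\mu$ is a sequence that tends to infinity and is not uniformly separated.
\end{enumerate}
If $P(S)\ne0$ for a polar set $S$ without eigenvalues, we take $e\ne0$ in the range of $P(S)$. Then $\mu$ has no atoms, and (a) holds for any point of its support. Otherwise we take for $e$ a suitable series of eigenvectors. For an operator as in Theorem~A we take $e=\sum2^{-k}e_k$, which is cyclic, and $\lambda^*=\sup\lambda_k$.

We restrict the equation to the cyclic subspace generated by $e$. Thus $H=L^2(\mu)$, the operator $\Lambda$ is multiplication by $\omega$, and $w=0$ for all data $z(0)\in L^2(\mu;\mathbb C)$. The sets
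$$\mathcal O_m:=\{z(0):\ tE(t)<8/5+1/m\ \mbox{ for some }t>m\}$$
are open, and we prove below that they are dense. The data whose spectral measure has at least three points in its support also contain an open dense set. By Baire's theorem and Theorem~\ref{thm:main}, the data satisfying \eqref{th:osc} are then residual in $L^2(\mu;\mathbb C)$, as required.

\step{The perturbation}
The nonzero data $z_*$ supported in a compact set $K\not\ni\lambda^*$ are dense. We fix one of them, and a number $r>0$. In both cases (a) and (b), the support of $\mu$ contains pairs of points $\omega_k^1,\omega_k^2$ that tend to $\lambda^*$, with $0<h_k:=|\omega_k^1-\omega_k^2|\to0$. Let $S^1$ and $S^2$ be the intervals of radius $h_k^2$ centered at these points, let $S:=S^1\cup S^2$, and let $e^1,e^2$ be their indicators, normalized in $L^2(\mu)$. We consider the solution with
$$z(0):=z_*+r(e^1+ie^2),$$
and we show that this datum belongs to $\mathcal O_m$ for large $k$. For such $k$ the distance between $S$ and $K$ is bounded away from zero, and $E(0)$ does not depend on $k$. Hence the estimates of sections~\ref{sec:basic} and~\ref{sec:osc} hold uniformly in $k$. In particular $N\le C$, and $N_K(t)\le CN_K(s)$ for $t\ge s$ by Lemma~\ref{lem:mono}.

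\step{The original datum fades away}
We claim that
\begin{equation}\label{eq:fade}
\lim_{k\to+\infty}\ \sup_{t\ge1/h_k}N_K(t)=0.
\end{equation}
In case (b) the set $K$ contains finitely many atoms. Let $\chi$ be the indicator of one of them, so that $|F_{\sqrt\chi}|=N_\chi$. If $N_\chi(t)\ge\delta>0$, then Lemma~\ref{lem:mono} gives first $N_\chi\ge\delta/C$ in $[0,t]$, and then $\log\delta+C^{-1}\delta\log(1+t)\le C$. So $t$ is bounded independently of $k$, and \eqref{eq:fade} follows.

In case (a), let $\tilde z$ be the solution with the same datum, for the operator obtained by replacing $\Lambda$ with $\lambda^*$ on $S$. Up to an isometry, $\tilde z$ does not depend on $k$. Its spectral measure is concentrated on a polar set, with $w(\lambda^*)=1$ and $w=0$ on $K$. Hence $\tilde z$ is nonresonant, and $\tilde N_K(t)\to0$ by Lemma~\ref{lem:polar}. By the monotonicity of the damping,
$$|z(t)-\tilde z(t)|\le t\,|z(0)|\sup_{\omega\in S}|\omega-\lambda^*|.$$
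So $N_K(s)\to\tilde N_K(s)$ as $k\to+\infty$, for each fixed $s$. Since $N_K(t)\le CN_K(s)$ for $t\ge s$, we obtain \eqref{eq:fade} by taking $s$ large.

\step{The perturbation survives}
For every set $\Sigma$ of diameter at most $\delta$, it follows from \eqref{eq:nf} that
$$\left|\left(N_\Sigma^2-|F_\Sigma|^2\right)'\right|\le4\delta N_\Sigma^2\le C\delta.$$
We have $N_S(0)=2r^2$ and $F_S(0)=0$, and $S$ has diameter at most $2h_k$. Hence $N_S(t)\ge r^2$ for $t\le c/h_k$, with $c>0$ independent of $k$. Now fix $M>1$. From $|N_S'|\le CN_S/(1+t)$ we deduce that $N_S\ge c_M>0$ in $[0,M/h_k]$, again independently of $k$.

The sets $S^l$ have diameter $2h_k^2$, and $|F_{S^l}(0)|=N_{S^l}(0)$. Therefore $N_{S^l}^2-|F_{S^l}|^2\le CMh_k$ in $[0,M/h_k]$.

\step{Conclusion}
From the last two steps we obtain, uniformly in $[1/h_k,M/h_k]$ as $k\to+\infty$,
$$\frac{|F|^2}{N^2}=\frac{N_{S^1}^2+N_{S^2}^2}{N_S^2}+2\Rp\frac{F_{S^1}\overline{F_{S^2}}}{N^2}+o(1)\ge\frac12+2\Rp\frac{F_{S^1}\overline{F_{S^2}}}{N^2}+o(1).$$
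The distance between $S^1$ and $S^2$ is at least $h_k/2$. By the first estimate in \eqref{eq:osc}, the integral of the mixed term over this interval is at most $C(1+\log M)/h_k$ in absolute value, with $C$ independent of $M$. At time $t=M/h_k$, formula \eqref{eq:E2} thus gives
$$\frac1{tE(t)}\ge\frac12+\frac18-C\,\frac{1+\log M}M+o(1).$$
Choosing first $M$ and then $k$ large, we get $z(0)\in\mathcal O_m$. Since $r$ is arbitrary, $\mathcal O_m$ is dense.\qed

\subsection*{Proof of Theorem~\ref{thm:local}}

The notation of this proof is independent of the previous ones. By scaling we may assume that $\ell=1$. We set $\varphi(s):=|s|^ps$ and $E(t):=\int_0^1(u_t^2+u_x^2)\,dx$. We use the following standard facts \cite{Dieud}: equation \eqref{eq:local} generates a contraction semigroup in the energy space, $E(t)\to0$ for every solution, and data in $(H^2\cap H^1_0)\times H^1_0$ give strong solutions, which satisfy $E'=-2\int_0^1|u_t|^{p+2}dx$.

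We extend $u$ as an odd $2$-periodic function of $x$. The circle $\mathbb T:=\re/2\mathbb Z$ carries its normalized measure, and $\|\cdot\|_r$ are the corresponding norms. The Riemann invariants $\rho_\pm:=(u_t\pm u_x)/2$ satisfy
$$(\partial_t\mp\partial_x)\rho_\pm=-\tfrac12\varphi(\rho_++\rho_-),\qquad\rho_-(t,x)=-\rho_+(t,-x),\qquad E=4\|\rho_+\|_2^2.$$

\step{Smoothing}
We first consider strong solutions, with constants that depend only on the exponents and on an upper bound for $E(0)$. For $r\ge2$ we have
$$\partial_t(|\rho_+|^r+|\rho_-|^r)-\partial_x(|\rho_+|^r-|\rho_-|^r)=-\mathcal D_r,$$
where $\mathcal D_r:=\frac r2\left(|\rho_+|^{r-2}\rho_++|\rho_-|^{r-2}\rho_-\right)\varphi(\rho_++\rho_-)\ge0$. Integrating over $\mathbb T$, we see that $I_r(t):=\|\rho_+(t)\|_r^r$ is nonincreasing and $\int_s^\infty\!\int_{\mathbb T}\mathcal D_r\le2I_r(s)$. Integrating over a backward light cone, we find that along every characteristic $x+t=\xi$
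\begin{equation}\label{eq:flux}
\int_s^{s+\tau}|\rho_-|^r\,dt\le C(1+\tau)I_r(s).
\end{equation}

Let $\tau\le1$. On the same piece of characteristic, $\sup|\rho_+|\le|\rho_+(s,\xi-s)|+\int|u_t|^{p+1}dt$. By the energy identity, the integral of the right-hand side with respect to $\xi$ is at most $C$. Together with \eqref{eq:flux}, this gives
$$\int_s^{s+\tau}\!\!\int_{\mathbb T}|\rho_+|\,|\rho_-|^r\le CI_r(s).$$
Where $|\rho_+|\le|\rho_-|/2$ we have $|\rho_-|^{r+p}\le C\mathcal D_r$. Hence, with $r':=r+\min\{1,p\}$, we have everywhere $|\rho_-|^{r'}\le1+2|\rho_+||\rho_-|^r+C\mathcal D_r$. It follows that $\tau I_{r'}(s+\tau)\le C(1+I_r(s))$. By iteration, $I_r(t)$ is bounded in terms of $r$, $t$ and $E(0)$, for every $r\ge2$ and $t>0$.

Along the characteristic we also have $|\rho_+|'\le-c|\rho_+|^{p+1}+C|\rho_-|^{p+1}$ with $c>0$. Thus $y(t):=|\rho_+|-C\int_s^t|\rho_-|^{p+1}$ satisfies $y'\le-cy^{p+1}$ whenever it is positive. By \eqref{eq:flux} with $r:=\max\{2,p+1\}$ and H\"older's inequality,
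\begin{equation}\label{eq:smooth}
\|\rho_+(s+\tau)\|_\infty\le C\tau^{-1/p}+C(1+\tau)\|\rho_+(s)\|_r^{p+1}\qquad\forall s,\tau>0.
\end{equation}

We now approximate the given solution by strong ones. They are uniformly bounded in $L^\infty$ at each positive time, so they converge in every $L^r$ with $r<\infty$. Therefore, for positive times, our solution has bounded Riemann invariants, all the norms $\|\rho_+(t)\|_r$ with $2\le r\le\infty$ are nonincreasing, and \eqref{eq:smooth} and the energy identity hold.

Since $E(t)\to0$, by interpolation $\|\rho_+(s)\|_r\to0$ for $r<\infty$. Letting $s$ and then $\tau$ tend to infinity in \eqref{eq:smooth}, we obtain $\|\rho_+(t)\|_\infty\to0$. Finally, $E'\ge-C\|\rho_+\|_\infty^pE$ for $t>0$, and $E$ is positive near $t=0$. Hence $E$ never vanishes.

\step{Averaging over one period}
The function $V(t,\xi):=\rho_+(t,\xi-t)$ has mean zero on $\mathbb T$, and it solves
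$$\partial_tV(t,\xi)=-\tfrac12\varphi\left(V(t,\xi)-V(t,2t-\xi)\right).$$
With $q:=p+2$ we set
$$\mathcal F(V):=\frac1{4q}\iint|V(\xi)-V(\eta)|^q\,d\xi\,d\eta,\qquad\nabla\mathcal F(V)(\xi)=\frac12\int\varphi(V(\xi)-V(\eta))\,d\eta.$$
On functions of mean zero, $\mathcal F(V)$ is comparable to $\|V\|_q^q$. For integers $k\ge1$ let
$$V_k:=V(k),\quad M_k:=\|V_k\|_\infty,\quad e_k:=\|V_k\|_2^2,\quad\mathcal F_k:=\mathcal F(V_k),\quad G_k:=\|V_k\|_{2p+2}^{p+1}.$$
Then
\begin{equation}\label{eq:G}
\mathcal F_k\le CM_k^pe_k,\qquad G_k^2\le CM_k^p\mathcal F_k,\qquad\|\nabla\mathcal F(V_k)\|_2\le CG_k.
\end{equation}
For $t\in[k,k+1]$ we have $\|V(t)-V_k\|_\infty\le CM_k^{p+1}$ and $\|V(t)-V_k\|_2\le CG_k$. During this time $2t-\xi$ covers $\mathbb T$ exactly once, and $\varphi$ is $CM_k^p$-Lipschitz on $[-2M_k,2M_k]$. Therefore
\begin{equation}\label{eq:step}
V_{k+1}=V_k-\nabla\mathcal F(V_k)+R_k,\qquad\|R_k\|_\infty\le CM_k^{2p+1},\qquad\|R_k\|_2\le CM_k^pG_k.
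\end{equation}

For large $k$ the map $v\mapsto v-\frac12\int\varphi(v-V_k(\eta))\,d\eta$ is increasing on $[-M_k,M_k]$. By Jensen's inequality its value at $M_k$ is at most $M_k-M_k^{p+1}/2$, and the symmetric bound holds at $-M_k$. Thus $M_{k+1}\le M_k-M_k^{p+1}/2+CM_k^{2p+1}$. Since $M_k\to0$, this implies $M_k^p\le C/k$.

\step{The Rayleigh quotient}
We have $\langle\nabla\mathcal F(V_k),V_k\rangle=q\mathcal F_k$, and hence $\|\nabla\mathcal F(V_k)\|_2^2\ge q^2\mathcal F_k^2/e_k$. From \eqref{eq:G}, \eqref{eq:step} and Taylor's formula we obtain
$$e_{k+1}=e_k-2q\mathcal F_k+O(M_k^{2p}e_k),\qquad\mathcal F_{k+1}=\mathcal F_k-\|\nabla\mathcal F(V_k)\|_2^2+O(M_k^{2p}\mathcal F_k).$$
Since $\mathcal F_k/e_k\le C/k$, it follows that
$$\log\frac{e_{k+1}}{e_k}=-2q\frac{\mathcal F_k}{e_k}+\delta_k,\quad|\delta_k|\le\frac C{k^2},\qquad\qquad\log\frac{\mathcal F_{k+1}}{\mathcal F_k}\le-q^2\frac{\mathcal F_k}{e_k}+\frac C{k^2}.$$
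So $Q_k:=\mathcal F_k/e_k^{q/2}$ satisfies $\log Q_{k+1}\le\log Q_k+C/k^2$. It is also bounded away from zero, by H\"older's inequality. Therefore $Q_k$ tends to a limit $Q_\infty\in(0,+\infty)$.

Finally, let $\tilde e_k:=e_k\exp(\sum_{h\ge k}\delta_h)$. Then $\tilde e_k/e_k\to1$, and
$$\tilde e_{k+1}^{\,-p/2}-\tilde e_k^{\,-p/2}=\tilde e_k^{\,-p/2}\left(\exp\left(pqQ_ke_k^{p/2}\right)-1\right)\longrightarrow pqQ_\infty.$$
Hence $k^{2/p}e_k\to(pqQ_\infty)^{-2/p}$. Since $E(k)=4e_k$ and $E$ is nonincreasing, the proof is complete.\qed

\end{document}
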